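\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumptionA}{Assumption (A)}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Tout}{\Theta_{\rm out}}
\newcommand{\Tin}{\Theta_{\rm in}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Stability of outliers in the deformed single ring model]{A sharp stability criterion for outliers of full rank deformed single ring matrices}
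\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues of $A_n+U_n\Sigma_nV_n$, where $U_n,V_n$ are independent Haar unitary matrices and $A_n,\Sigma_n$ are deterministic, in the two domains that lie outside the limiting bulk. In the outer domain we give a necessary and sufficient condition for the outliers to be stable. It involves only the Hilbert--Schmidt and operator norms of the resolvent of $A_n$. We also show that the inner disk is free of outliers if and only if the normalized trace of $\Sigma_n^{-2}$ converges to the corresponding moment of the limit law. Sufficiency comes with a non-asymptotic exponential bound. Ho, Yin and Zhong had obtained sufficient conditions, assuming that $A_n$ is a bounded rank perturbation of a well-conditioned matrix and that the limiting Brown measure is supported on the whole spectrum. We need neither assumption.
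\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Let $U_n,V_n$ be independent Haar unitary matrices of size $n$, let $\Sigma_n$ be a deterministic non-negative diagonal matrix, and let $A_n\in M_n(\C)$ be deterministic. We are interested in the spectrum of
\[
M_n=A_n+U_n\Sigma_nV_n .
\]
The case $A_n=0$ is the subject of the single ring theorem \cite{GKZ}. Our asymptotic statements use one standing assumption.

\begin{assumptionA}
The norms $\|A_n\|$ and $\|\Sigma_n\|$ are bounded. In some tracial $W^*$-probability space $(\mathcal A,\tau)$ there are an element $a$ and an $R$-diagonal element $T\ne0$, free from $a$, such that $A_n\to a$ and $\Sigma_n\to|T|$ in $*$-moments.
\end{assumptionA}

We write $\tr=\frac1n\Tr$ and $\|X\|_2=(\tr X^*X)^{1/2}$. The smallest singular value of $X$ is $s_n(X)$, and $N_X(\Gamma)$ is the number of its eigenvalues in $\Gamma$, with multiplicity. Norms of $X^{-1}$ are infinite when $X$ is singular. For $x\in\mathcal A$ we put $m_p(x)=\tau(|x|^p)\in[0,\infty]$.

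\subsection{The two domains and earlier results}
The natural limit of the eigenvalue distribution of $M_n$ is the Brown measure of $a+T$; see \cite{HZ} for convergence theorems. By the work of Bercovici and Zhong \cite{BZ}, which extends \cite{HL,BL}, this measure does not charge the interiors of
\begin{align*}
\Tout&=\{z\in\C:\ m_2(T)\,m_{-2}(a-z)<1\},\\
\Tin&=\{z\in\C:\ m_{-2}(T)\,m_{2}(a-z)<1\}.
\end{align*}
The set $\Tin$ is either empty, as it is by convention when $m_{-2}(T)=\infty$, or an open disk centered at $\tau(a)$. Eigenvalues of $M_n$ in these two sets are called outliers.

For matrices with independent entries, outliers were studied by Tao \cite{Tao} under bounded rank perturbations and by Bordenave and Capitaine \cite{BC} under full rank perturbations; see also \cite{BBCC,Han}. Bordenave and Capitaine distinguished stable outliers, which follow the eigenvalues of $A_n$, from unstable ones, which stay random in the limit. Benaych-Georges and Rochet \cite{BGR} treated $M_n$ when $A_n$ has bounded rank, and Benaych-Georges \cite{BG} proved tail bounds for the extreme eigenvalues when $A_n=0$. Related formulas for rotationally invariant ensembles are derived in the physics papers \cite{BP1,BP2}. The closest result to ours is due to Ho, Yin and Zhong.

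\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{HYZ}}]\label{thm:HYZ}
Assume {\rm(A)}, and assume that the Brown measure of $a+T$ has support equal to the spectrum of $a+T$. Let $\Gamma$ be compact with continuous boundary. Suppose that $A_n=A_n'+A_n''$, where both terms have bounded norm, $A_n''$ has bounded rank, and $\liminf_n s_n(A_n'-z)>0$ for every $z\in\Gamma$.
\begin{enumerate}[\rm(1)]
\item If $\Gamma\subset\Tout$ and
\begin{equation}\label{eq:det}
\liminf_{n}\ \min_{z\in\partial\Gamma}\left|\frac{\det(A_n-z)}{\det(A_n'-z)}\right|>0,
\end{equation}
then $N_{M_n}(\Gamma)=N_{A_n}(\Gamma)$ with probability tending to one.
\item If $\Gamma\subset\Tin$ and $\|\Sigma_n^{-1}\|$ is bounded, then $N_{M_n}(\Gamma)=0$ with probability tending to one.
\end{enumerate}
\end{theorem}

\subsection{Main results}
We replace the hypotheses of Theorem \ref{thm:HYZ} by conditions that are necessary as well as sufficient. Put
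\[
q_n(z)=\|\Sigma_n\|_2^2\,\|(A_n-z)^{-1}\|_2^2 .
\]

\begin{theorem}\label{thm:outer}
Assume {\rm(A)} and let $D\subset\Tout$ be open. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item For every compact $K\subset D$, $\Prob(N_{M_n}(K)=0)\to1$.
\item For every compact $K\subset D$,
\begin{equation}\label{eq:criterion}
\limsup_{n\to\infty}\ \sup_{z\in K}q_n(z)<1
\qquad\text{and}\qquad
\lim_{n\to\infty}\sqrt n\,\min_{z\in K}s_n(A_n-z)=\infty .
\end{equation}
\item Every compact subset of $D$ is free of eigenvalues of $A_n$ for large $n$, and for every compact $\Gamma\subset\C$ with $\partial\Gamma\subset D$,
\[
\Prob\big(N_{M_n}(\Gamma)=N_{A_n}(\Gamma)\big)\to1 .
\]
\end{enumerate}
\end{theorem}

One should think of $D$ as a neighborhood of the contour $\partial\Gamma$. Nothing is assumed about the region it encloses, which may contain any number of outliers, or a component of the bulk. If \eqref{eq:criterion} fails, then $M_n$ has eigenvalues in $D$ with a probability that does not tend to zero, even when $A_n$ has none there.

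In the inner domain the answer does not depend on $A_n$.

\begin{theorem}\label{thm:inner}
Assume {\rm(A)} and $\Tin\neq\emptyset$. Then $\Prob(N_{M_n}(\Gamma)=0)\to1$ for every compact $\Gamma\subset\Tin$ if and only if
\begin{equation}\label{eq:innercrit}
\|\Sigma_n^{-1}\|_2^2\longrightarrow m_{-2}(T).
\end{equation}
\end{theorem}

Sufficiency in both theorems comes from an estimate at fixed $n$, in which no norm bounds are imposed. For $0<\eps<1$ and $\kappa>0$, call a pair $(H,S)$ of $n\times n$ matrices, with $S\neq0$, \emph{$(\eps,\kappa)$-subcritical} if
\[
\|H\|_2^2\|S\|_2^2\le1-\eps,\qquad
\kappa\|H\|^2\|S\|_2^2\le n,\qquad
\kappa\|S\|^2\le n\|S\|_2^2 .
\]
Let $K_\delta$ be the open $\delta$-neighborhood of $K$ and $|K_\delta|$ its area.

\begin{theorem}\label{thm:quant}
Let $M=A+U\Sigma V$ with arbitrary $A$ and $\Sigma\ge0$. Let $K\subset\C$ be compact, let $\delta>0$, and put
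\[
\mathsf p=\frac{2|K_\delta|}{\eps^2\delta^2}\,e^{-\eps^2\kappa/50}.
\]
\begin{enumerate}[\rm(1)]
\item Suppose that $((A-z)^{-1},\Sigma)$ is $(\eps,\kappa)$-subcritical for all $z\in K_\delta$. Then, with probability at least $1-\mathsf p$, we have $N_M(K)=0$ and $N_M(\Gamma)=N_A(\Gamma)$ for all compact $\Gamma$ with $\partial\Gamma\subset K$.
\item Suppose that $(A-z,\Sigma^{-1})$ is $(\eps,\kappa)$-subcritical for all $z\in K_\delta$. Then $N_M(K)=0$ with probability at least $1-\mathsf p$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume {\rm(A)}.
\begin{enumerate}[\rm(1)]
\item Let $\Gamma$ be compact with $\partial\Gamma\subset\Tout$ and $\liminf_n\min_{z\in\partial\Gamma}s_n(A_n-z)>0$. Then there is $c>0$ such that $\Prob(N_{M_n}(\Gamma)\ne N_{A_n}(\Gamma))\le e^{-cn}$ for large $n$. In particular, almost surely the two numbers are eventually equal.
\item Let $D\subset\Tout$ be open. Let $A_n=A_n'+A_n''$ with $\rank A_n''\le r_n$, where $r_n\ge1$, and suppose $\liminf_n\min_{z\in K}s_n(A_n'-z)>0$ for all compact $K\subset D$. Then {\rm(a)--(c)} of Theorem \ref{thm:outer} hold if
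\begin{equation}\label{eq:rank}
\sqrt{n/r_n}\ \min_{z\in K}s_n(A_n-z)\to\infty\qquad\text{for all compact }K\subset D .
\end{equation}
For bounded $r_n$, condition \eqref{eq:rank} is also necessary.
\end{enumerate}
\end{corollary}

\begin{remark}
In the setting of Theorem \ref{thm:HYZ}, let $r\geq1$ bound the rank of $A_n''$. The matrix $(A_n'-z)^{-1}(A_n-z)$ is bounded on $\Gamma$, and it has at most $r$ singular values on each side of $1$. Hence
\[
c\,s_n(A_n-z)^r\le\left|\frac{\det(A_n-z)}{\det(A_n'-z)}\right|\le C\,s_n(A_n-z).
\]
So Corollary \ref{cor}(1) contains Theorem \ref{thm:HYZ}(1), and Theorem \ref{thm:inner} contains Theorem \ref{thm:HYZ}(2). By Corollary \ref{cor}(2), the ratio in \eqref{eq:det} may tend to zero, provided it is much larger than $n^{-1/2}$ near $\partial\Gamma$. For $r=1$ this is the exact threshold.
\end{remark}

\begin{example}
Let $n=rl$ with $l\to\infty$. Let $A_n$ be the direct sum of $r$ cyclic shifts of size $l$, in each of which one entry $1$ is replaced by $\lambda\sqrt{r/n}$, with $\lambda>0$ fixed. Take $\Sigma_n=\sigma I$ with $0<\sigma<1$. Then $a$ is a Haar unitary, $\Tout$ contains a disk around $0$, and the moduli of all eigenvalues of $A_n$ tend to $1$. We have
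\[
q_n(0)\to\sigma^2(1+\lambda^{-2}),\qquad \sqrt n\,s_n(A_n)=\lambda\sqrt r\quad(n\text{ large}).
\]
For $r=1$ and large $\lambda$, only the second condition in \eqref{eq:criterion} fails at $0$. For $r\to\infty$ and small $\lambda$, only the first fails. In both cases, the probability that $M_n$ has an eigenvalue in a given neighborhood of $0$ does not tend to zero. So the scale $\sqrt{r_n/n}$ in \eqref{eq:rank} cannot be lowered.
\end{example}

We do not determine the limit law of the unstable outliers. The converse in Theorem \ref{thm:inner} concerns the whole disk $\Tin$, whereas Theorem \ref{thm:outer} is local.

\subsection{Outline of the proofs}
We use neither strong convergence nor subordination. The basic quantity is
\begin{equation}\label{eq:J}
J(H,S)=\E\sum_{j=1}^n\log^+|\lambda_j(HUSV)|=\E\log|\det(I+HUSV)| ,
\end{equation}
where the $\lambda_j$ are the eigenvalues. The second equality follows from Jensen's formula and the invariance of $U$ under scalar rotations. The function $J$ is continuous, and it depends only on the singular values of $H$ and $S$.

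In Section \ref{sec:aux} we express $J$ through QR decompositions and estimate it up to a factor $(1-\|H\|_2^2\|S\|_2^2)^{-1}$. Subharmonicity in $z$ then gives Theorem \ref{thm:quant} in Section \ref{sec:stable}.

For necessity in the outer domain (Section \ref{sec:outer}), we rotate the random matrix in one direction. The characteristic polynomial becomes $\alpha(z)+\zeta\beta(z)$ with $|\zeta|=1$. If there are no eigenvalues in a disk, Harnack's inequality prevents $|\beta/\alpha|$ from being small at one point and at least $1$ at another. When \eqref{eq:criterion} fails, we find a direction for which this happens with positive probability.

In the inner domain (Section \ref{sec:inner}), we compare the mean logarithm of the characteristic polynomial on a circle with its second moment at the center. Second moments of characteristic polynomials were used to exclude outliers in \cite{BCG}.

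\section{Auxiliary results on unitarily invariant matrices}\label{sec:aux}

Below, $U,V$ are independent Haar unitary matrices and $m$ is the uniform probability measure on the unit circle $\T$. The $k$th elementary symmetric polynomial is $e_k$, and the canonical basis of $\C^n$ is $\mathbf e_1,\dots,\mathbf e_n$. We often drop the index $n$.

\subsection{Eigenvalue moduli and the QR decomposition}
For invertible $X$, let $d_j(X)$ be the distance from the $j$th column to the span of the preceding columns, and let $\xi_j(X)$ be the $j$th Gram--Schmidt vector. Thus the $d_j(X)$ are the diagonal entries of $R$ in the decomposition $X=QR$. Given invertible $H$ and $S$, set
\begin{equation}\label{eq:rho}
\varrho_j=d_j(HU)\,d_j(SV),\qquad 1\le j\le n .
\end{equation}

The next lemma extends Kostlan's theorem \cite{Kos}. It is implicit in the formulas of Kieburg and K\"osters \cite{KK} and is closely related to the work of Dedieu and Shub \cite{DS}. We include a proof.

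\begin{lemma}\label{lem:kostlan}
As unordered $n$-tuples, the moduli of the eigenvalues of $HUSV$ and the numbers $\varrho_1,\dots,\varrho_n$ have the same law. For every permutation $\pi$ and every Borel function $F\ge0$,
\begin{equation}\label{eq:weyl}
\E F(\varrho_{\pi(1)},\dots,\varrho_{\pi(n)})=\E\Big[F(\varrho_1,\dots,\varrho_n)\prod_{j=1}^n\varrho_j^{2(j-\pi(j))}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be a third independent Haar unitary matrix and put $X=WHUSV$. The spectra of $X$ and $HUSV$ have the same law. If $SV=QR$, then $d_j(X)=d_j(HUQ)d_j(SV)$, and $UQ$ is Haar distributed and independent of $V$. So $(d_j(X))_j$ has the law of $(\varrho_j)_j$.

Add to $X$ an independent matrix that is uniform on a small ball of the operator norm. The sum has a bounded density $f$, invariant under left and right multiplication by unitary matrices. Its singular values, and hence its $d_j$, stay in a fixed compact subset of $(0,\infty)$ as the radius tends to zero. By continuity it suffices to prove both claims for this sum.

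Put $h(\lambda)=\int f(\diag(\lambda)+N)\,dN$, where $N$ runs over the strictly upper triangular matrices. By invariance, $h$ depends only on $|\lambda_1|,\dots,|\lambda_n|$. It is also symmetric. Indeed,
\[
\begin{pmatrix}\lambda_j&x\\0&\lambda_{j+1}\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}\lambda_{j+1}&x\\0&\lambda_j\end{pmatrix}
\]
have the same singular values, so they differ by left and right $2\times2$ unitary factors. For fixed $x$, these factors act isometrically on the remaining entries of $N$.

By the Jacobian of the QR decomposition, $(d_j)_j$ has density proportional to $h(d)\prod_jd_j^{2(n-j)+1}$. Permuting the variables gives \eqref{eq:weyl}. By the Jacobian of the Schur decomposition, the eigenvalues have density proportional to $h(\lambda)\prod_{i<j}|\lambda_i-\lambda_j|^2$ (see \cite[Section 2]{KK}). Integrating over the arguments, we find that the moduli have density proportional to $h(d)\sum_\pi\prod_jd_{\pi(j)}^{2(n-j)+1}$. This is the symmetrization of the previous density.
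\end{proof}

We need two cases of \eqref{eq:weyl}. A cycle gives, for Borel $f\geq0$,
\begin{equation}\label{eq:cycle}
\E f(\varrho_k)=\E\Big[f(\varrho_1)\prod_{j=2}^k(\varrho_j/\varrho_1)^2\Big].
\end{equation}
A transposition gives, for $i<j$ and $0<\lambda<1$,
\begin{equation}\label{eq:swap}
\Prob(\varrho_i\le\lambda,\ \varrho_j\ge1)=\E\big[\one_{\{\varrho_j\le\lambda,\ \varrho_i\ge1\}}(\varrho_j/\varrho_i)^{2(j-i)}\big]\le\lambda^{2(j-i)} .
\end{equation}

\subsection{An estimate for $J$}

\begin{proposition}\label{prop:J}
If $q=\|H\|_2^2\|S\|_2^2<1$, then, with $\varrho_1=|HU\mathbf e_1|\,|SV\mathbf e_1|$,
\[
\E\log^+\varrho_1\le J(H,S)\le\frac{\E\log^+\varrho_1}{1-q}.
\]
\end{proposition}

\begin{proof}
By continuity we may assume that $H$ and $S$ are invertible. Lemma \ref{lem:kostlan} gives $J=\sum_k\E\log^+\varrho_k$, and the lower bound follows. The case $n=1$ is trivial, so let $n\ge2$.

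Condition on $x=V\mathbf e_1$. Let $S'$ be the restriction of $S$ to $x^\perp$, followed by the projection onto $(Sx)^\perp$. Then $\prod_{j=2}^kd_j(SV)^2$ is the Gram determinant of the images under $S'$ of $k-1$ random orthonormal vectors of $x^\perp$. By the Cauchy--Binet formula and Maclaurin's inequality, its conditional mean is
\[
\frac{e_{k-1}(S'^*S')}{\binom{n-1}{k-1}}\le\Big(\frac{\Tr S'^*S'}{n-1}\Big)^{k-1}\le\Big(\frac{n\|S\|_2^2-|Sx|^2}{n-1}\Big)^{k-1}.
\]
The same holds for $HU$. Put $b_1=|HU\mathbf e_1|^2/\|H\|_2^2$ and $b_2=|SV\mathbf e_1|^2/\|S\|_2^2$, so that $b_1,b_2\in[0,n]$. On the event $\varrho_1>1$ we have $b_1b_2>1$, and therefore
\[
(n-b_1)(n-b_2)\le(n-\sqrt{b_1b_2})^2\le(n-1)^2 .
\]
Thus $\E[\varrho_2^2\cdots\varrho_k^2\mid U\mathbf e_1,V\mathbf e_1]\le q^{k-1}$ on this event. Now \eqref{eq:cycle} gives $\E\log^+\varrho_k\le q^{k-1}\E\log^+\varrho_1$, and we sum over $k$.
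\end{proof}

\subsection{Gaussian estimates}\label{sec:gauss}
Let $G$ have independent standard complex Gaussian entries and columns $g_1,\dots,g_n$. We realize $U$ through the QR decomposition $G=UR$, in which the two factors are independent. Then
\[
d_j(HU)=d_j(HG)/d_j(G),\qquad \xi_j(HU)=\xi_j(HG),
\]
and the $d_j(G)^2$ are independent Gamma variables of shape $n-j+1$. The letters $E_l$ denote independent standard exponential variables. Given $g_1,\dots,g_{j-1}$, the variable $d_j(HG)^2$ has the law of $\sum_la_lE_l$, where
\begin{equation}\label{eq:cond}
0\le a_l\le\|H\|^2,\qquad n\|H\|_2^2-(j-1)\|H\|^2\le\sum_la_l\le n\|H\|_2^2 .
\end{equation}
Indeed, the $a_l$ are the eigenvalues of $H^*PH$ for a projection $P$ of corank $j-1$.

\begin{lemma}\label{lem:exp}
Let $Z=\sum_la_lE_l$ with $0\le a_l\le b$, and put $s=\sum_la_l$. Then
\[
\E Z^k\le\prod_{j=0}^{k-1}(s+jb),\qquad
\Prob\big(Z\le(1-\theta)s\big)\le e^{-\theta^2s/(2b)}\quad(0<\theta<1).
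\]
If $s>b$, then $\E\log Z\ge\log(s-b)$.
\end{lemma}

\begin{proof}
The series $\E e^{tZ}=\exp\big(\sum_{p\geq1}t^p\sum_la_l^p/p\big)$ is dominated coefficientwise by $(1-bt)^{-s/b}$, which gives the first bound. The second follows from $\E e^{-t(Z-s)}\le e^{t^2bs/2}$ with $t=\theta/b$. By concavity of the logarithm, $\E e^{-tZ}\le(1+bt)^{-s/b}$ for $t\ge0$. Integration in $t$ gives $\E Z^{-1}\le(s-b)^{-1}$, and Jensen's inequality gives the last claim.
\end{proof}

Finally, we record a truncation device.

\begin{lemma}\label{lem:split}
For each $n$, let $y_1\ge\dots\ge y_n\ge0$ be numbers whose empirical distribution converges weakly to a probability measure on $[0,\infty)$ with finite mean $\mu$. Then there is $\ell=\ell_n=o(n)$ such that $y_{\ell+1}=o(n)$ and $\frac1n\sum_{i>\ell}y_i\to\mu$.
\end{lemma}

\begin{proof}
Let $\ell$ be the number of $y_i$ exceeding a level $L$ that is not an atom of the limit, and let $L$ tend to infinity slowly enough with $n$.
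\end{proof}

\section{Stable outliers; proof of Theorem \ref{thm:quant}}\label{sec:stable}

We denote the spectral radius by $\spr$.

\begin{proposition}\label{prop:spr}
Let $H$ be a holomorphic matrix function on $K_\delta$ such that $(H(z),S)$ is $(\eps,\kappa)$-subcritical for every $z\in K_\delta$. Then
\[
\Prob\Big(\max_{z\in K}\spr(H(z)USV)\ge1\Big)\le\mathsf p .
\]
\end{proposition}

\begin{proof}
Let $t=(1-\eps/2)^{-1/2}$. Then $\log t\ge\eps/4$ and $t^2(1-\eps)\le1-\eps/2$. The function
\[
\psi(z)=\sum_j\log^+|t\lambda_j(H(z)USV)|=\int_\T\log|\det(I+t\zeta H(z)USV)|\,dm(\zeta)
\]
is continuous, non-negative and subharmonic. On the event in question,
\begin{equation}\label{eq:submean}
\frac\eps4\le\max_K\psi\le\frac1{\pi\delta^2}\int_{K_\delta}\psi(z)\,d^2z .
\end{equation}

Fix $z\in K_\delta$. Since $|HU\mathbf e_1|$ is independent of $|g_1|$ and $\E|g_1|^{2k}\ge n^k$, Lemma \ref{lem:exp} gives
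\[
\E|HU\mathbf e_1|^{2k}\le\prod_{j<k}\Big(\|H\|_2^2+\frac{j\|H\|^2}n\Big),
\]
and likewise for $S$. Take $k=\lfloor\eps\kappa/16\rfloor+1$. By subcriticality,
\[
\E(t\varrho_1)^{2k}\le\prod_{j<k}t^2\Big(1+\frac j\kappa\Big)\Big(1-\eps+\frac j\kappa\Big)\le\Big(1-\frac{3\eps}8\Big)^k\le e^{-\eps^2\kappa/50}.
\]
Since $\log^+s\le s^{2k}/2$, Proposition \ref{prop:J} yields
\[
\E\psi(z)=J(tH(z),S)\le\eps^{-1}e^{-\eps^2\kappa/50}.
\]
We conclude by \eqref{eq:submean} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
For (1), apply Proposition \ref{prop:spr} with $H(z)=(A-z)^{-1}$ and $S=\Sigma$. Outside the exceptional event, the matrix
\[
A+tU\Sigma V-z=(A-z)\big(I+tH(z)U\Sigma V\big)
\]
is invertible for all $z\in K$ and $t\in[0,1]$. The eigenvalues of $A+tU\Sigma V$ move continuously with $t$ and never meet $\partial\Gamma$, so their number in $\Gamma$ is constant.

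For (2), write
\begin{equation}\label{eq:innerfactor}
M-z=\big(I+(A-z)V^*\Sigma^{-1}U^*\big)U\Sigma V
\end{equation}
and apply the proposition with $H(z)=A-z$ and $S=\Sigma^{-1}$.
\end{proof}

Under (A), if $z_n\to z$, then the singular value distribution of $A_n-z_n$ converges weakly to the law of $|a-z|$. Also, $\|\Sigma_n\|_2^2\to m_2(T)>0$. We use these facts freely from now on.

\begin{proof}[Proof of Corollary \ref{cor}(1)]
For large $n$ the resolvents of $A_n$ are uniformly bounded on a fixed neighborhood of $\partial\Gamma$, so the $q_n$ are uniformly Lipschitz there. On $\partial\Gamma$ they converge pointwise, hence uniformly, to the function $m_2(T)m_{-2}(a-z)$. This function is therefore continuous on $\partial\Gamma$, and it is less than $1$. So Theorem \ref{thm:quant}(1) applies to $K=\partial\Gamma$, with fixed $\eps,\delta$ and with $\kappa$ proportional to $n$. The last assertion is the Borel--Cantelli lemma.
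\end{proof}

\section{The outer domain; proof of Theorem \ref{thm:outer}}\label{sec:outer}

\subsection{Rotation in one direction}
In this subsection and the next, $\Sigma$ is invertible. For a unit vector $u$ and $\zeta\in\C$, put $L_\zeta=I+(\zeta-1)uu^*$. A determinant is affine along rank one perturbations, so
\[
\det(A-z+L_\zeta U\Sigma V)=\alpha(z)+\zeta\beta(z)
\]
for two random polynomials $\alpha,\beta$, which depend on $u$. For $\zeta\in\T$, the matrix $A+L_\zeta U\Sigma V$ has the law of $M$.

\begin{lemma}\label{lem:harnack}
Let $\Delta$ be an open disk, and let $z,w$ lie in the concentric disk of half the radius. Then
\[
27\,\Prob(N_M(\Delta)>0)\ge\Prob\big(|\beta(z)|\ge|\alpha(z)|\big)-\Prob\big(2|\beta(w)|\ge|\alpha(w)|\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of $\zeta\in\T$ for which $\alpha+\zeta\beta$ has no zero in $\Delta$. It is closed, by continuity of eigenvalues, and $\E\,m(\T\setminus\mathcal E)=\Prob(N_M(\Delta)>0)$. The function
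\[
h=1-\int_{\mathcal E}\operatorname{Re}\frac{\alpha-\zeta\beta}{\alpha+\zeta\beta}\,dm(\zeta)=1-\int_{\mathcal E}\frac{|\alpha|^2-|\beta|^2}{|\alpha+\zeta\beta|^2}\,dm(\zeta)
\]
is harmonic in $\Delta$. At points where $|\beta|\ge|\alpha|$ we have $h\ge1$. At points where $|\beta|<|\alpha|$ the integrand is a Poisson kernel, so $h\ge0$. If $2|\beta(w)|<|\alpha(w)|$, this kernel is at most $3$, and hence $h(w)\le3m(\T\setminus\mathcal E)$. Harnack's inequality gives $h(z)\le9h(w)$. Thus $m(\T\setminus\mathcal E)\ge1/27$ whenever $|\beta(z)|\ge|\alpha(z)|$ and $2|\beta(w)|<|\alpha(w)|$. Take expectations.
\end{proof}

The two probabilities on the right can be computed exactly.

\begin{lemma}\label{lem:exact}
Suppose that $B=A-z$ is invertible, and let $t>0$. Put $H=L_t(B^*)^{-1}$, and define $\varrho_j$ by \eqref{eq:rho} with $S=\Sigma$. Then
\[
\Prob\big(t|\beta(z)|\ge|\alpha(z)|\big)=\E\sum_{j=1}^n\one_{\{\varrho_j\ge1\}}\,|\langle u,\xi_j(HU)\rangle|^2 .
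\]
\end{lemma}

\begin{proof}
We have $L_tL_\zeta=L_{t\zeta}$. Averaging over $\zeta\in\T$, and using \eqref{eq:J} and Lemma \ref{lem:kostlan}, we get
\begin{align*}
\E\log\max\big(|\alpha(z)|,t|\beta(z)|\big)&=\log|\det B|+J(B^{-1}L_t,\Sigma)\\
&=\log|\det B|+\E\sum_j\log^+\varrho_j .
\end{align*}
We take right derivatives with respect to $\log t$. On the left we obtain the stated probability.

If $F$ is an $n\times k$ matrix of rank $k$ and $P$ is the projection onto its range, then
\[
\det(F^*L_s^2F)=\det(F^*F)\big(1+(s^2-1)|Pu|^2\big).
\]
Apply this to the first $k$ columns of $HU$. It shows that $\log(\varrho_1\cdots\varrho_k)$ has derivative $\sum_{j\le k}|\langle u,\xi_j(HU)\rangle|^2$. Therefore $\log\varrho_j$ has derivative $|\langle u,\xi_j(HU)\rangle|^2\in[0,1]$. The lemma follows by dominated convergence.
\end{proof}

\subsection{Two estimates}
We now assume (A) and let $u=u_n$ depend on $n$.

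\begin{lemma}\label{lem:small}
Let $w\in\Tout$ not be an eigenvalue of any $A_n$. If $|(A_n-w)^{-1}u_n|$ is bounded, then $\Prob(2|\beta(w)|\ge|\alpha(w)|)\to0$.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:exact} with $t=2$. Both $\|H^{-1}\|$ and $|H^*u|=2|(A-w)^{-1}u|$ are bounded. Let $\mathcal Y$ be the span of the first $k$ columns of $U$, and let $P_{\mathcal Y}$ be the projection onto it. Then
\[
\sum_{j\le k}|\langle u,\xi_j(HU)\rangle|^2=\sup_{0\neq y\in\mathcal Y}\frac{|\langle u,Hy\rangle|^2}{|Hy|^2}\le\|H^{-1}\|^2\,|P_{\mathcal Y}H^*u|^2 .
\]
The right side has mean $O(k/n)$. Since $\sum_j|\langle u,\xi_j(HU)\rangle|^2=1$, it remains to find $k=o(n)$ such that
\begin{equation}\label{eq:tail}
\Prob(\varrho_j\ge1\text{ for some }j>k)\to0 .
\end{equation}

Let $h_1\ge\dots\ge h_n$ be the singular values of $H$. The matrix $H^{-1}$ is a rank one perturbation of $(A-w)^*$. So Lemma \ref{lem:split} applies to the $h_l^2$, with $\mu=m_{-2}(a-w)$. Take $\ell$ from that lemma, and choose $i=i_n=o(n)$ with $i/(\ell+1)\to\infty$. We claim that, for each $\theta>0$,
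\begin{equation}\label{eq:di}
\Prob\big(d_i(HU)^2>\mu+\theta\big)\to0 .
\end{equation}

The argument is borrowed from the analysis of randomized low rank approximation \cite{HMT}. We may assume $H=\diag(h_1,\dots,h_n)$. Let $c\in\C^{i-1}$ be the vector of least norm such that the first $\ell$ coordinates of $y=g_i-\sum_{l<i}c_lg_l$ vanish. The formula for the mean of an inverse Wishart matrix gives $\E|c|^2=\ell/(i-1-\ell)\to0$. Given the first $\ell$ rows of $G$, the other coordinates of $y$ are independent Gaussians of variance $1+|c|^2$. Therefore
\[
d_i(HG)^2\le|Hy|^2=(1+|c|^2)\sum_{l>\ell}h_l^2E_l .
\]
The last sum has mean $(\mu+o(1))n$ and variance $o(n^2)$. Moreover $d_i(G)^2/n\to1$ in probability. This proves \eqref{eq:di}.

The same argument with $\ell=0$ bounds $d_i(\Sigma V)^2$ by $m_2(T)+\theta$, with probability tending to one. Choose $0<\lambda<1$ with $\lambda^2>m_2(T)\mu$. Then $\Prob(\varrho_i>\lambda)\to0$, and \eqref{eq:swap} gives
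\[
\Prob(\varrho_j\ge1\text{ for some }j>2i)\le\Prob(\varrho_i>\lambda)+\sum_{j>2i}\lambda^{2(j-i)}\to0 .
\]
So \eqref{eq:tail} holds with $k=2i$.
\end{proof}

\begin{lemma}\label{lem:large}
Let $z_n\to z_*\in\Tout$, with $A_n-z_n$ invertible. Suppose that there is $\eps>0$ such that, for each $n$,
\begin{equation}\label{eq:bad}
q_n(z_n)\ge1+\eps\qquad\text{or}\qquad\|(A_n-z_n)^{-1}\|^2\ge\eps n .
\end{equation}
Then $s_n(A_n-z_n)\to0$. Let $v_n$ be a unit left singular vector for this singular value. If $\liminf|\langle u_n,v_n\rangle|>0$, then
\[
\liminf_{n}\Prob\big(|\beta(z_n)|\ge|\alpha(z_n)|\big)>0 .
\]
\end{lemma}

\begin{proof}
If $s_n(A_n-z_n)$ were bounded below along a subsequence, then along it $q_n(z_n)\to m_2(T)m_{-2}(a-z_*)<1$, contrary to \eqref{eq:bad}. This proves the first claim.

Let $H=((A-z_n)^*)^{-1}$, with singular values $h_1\ge\dots\ge h_n$. Then $v=v_n$ is a left singular vector of $H$ for $h_1$. By Lemma \ref{lem:exact} with $t=1$, the probability to be estimated is $u^*\Pi u$, where
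\[
\Pi=\E\sum_j\one_{\{\varrho_j\ge1\}}\,\xi_j(HU)\xi_j(HU)^*\ge0 .
\]
The reflection $O=I-2vv^*$ commutes with $HH^*$, so $OHU$ has the law of $HU$. Hence $O\Pi O=\Pi$, and $v$ is an eigenvector of $\Pi$. It follows that $u^*\Pi u\ge|\langle u,v\rangle|^2\,v^*\Pi v$.

To bound $v^*\Pi v$ we may assume $H=\diag(h_1,\dots,h_n)$ and $v=\mathbf e_1$. Put $\nu=\sum_l(h_l/h_1)^2$, so that
\begin{equation}\label{eq:nu}
q_n(z_n)=\|\Sigma\|_2^2\,\nu h_1^2/n .
\end{equation}
We have $\nu=o(n)$, because $h_1\to\infty$ and the law of $|a-z_*|$ has no atom at $0$.

For $k\ge1$, let $\chi=\sum_{l\le k}|G_{1l}|^2$ and $y=\sum_{l\le k}\overline{G_{1l}}\,g_l$. The first coordinate of $y$ is $\chi$. Given the first row of $G$, the other coordinates are independent Gaussians of variance $\chi$. Hence
\[
\sum_{j\le k}|\langle v,\xi_j(HU)\rangle|^2\ge\frac{|\langle v,Hy\rangle|^2}{|Hy|^2}=\frac{\chi}{\chi+\Xi},\qquad \Xi=\sum_{l\ge2}(h_l/h_1)^2E_l .
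\]
Here $\Xi$ is independent of $\chi$, and $\Prob(\Xi\le2\nu)\ge1/2$. Thus
\begin{equation}\label{eq:Pi}
v^*\Pi v\ge\E\Big[\one_{\{\varrho_1,\dots,\varrho_k\ge1\}}\frac\chi{\chi+\Xi}\Big].
\end{equation}
After passing to a subsequence, one of the following two cases occurs.

\smallskip
\emph{Case 1: $\nu$ is bounded.} By \eqref{eq:bad} and \eqref{eq:nu}, $h_1^2\ge\eps'n$ for some $\eps'>0$. Take $k=1$. We have $\varrho_1^2\ge\eps'\chi\,(n/|g_1|^2)\,|\Sigma V\mathbf e_1|^2$, where $n/|g_1|^2\to1$ and $|\Sigma V\mathbf e_1|^2\to m_2(T)$ in probability. Put $\Lambda=2/(\eps'm_2(T))$. The event $\{\chi\ge\Lambda,\ \Xi\le2\nu\}$ has probability at least $e^{-\Lambda}/2$, and on it $\varrho_1\ge1$ outside a set of probability $o(1)$. So the right side of \eqref{eq:Pi} is bounded below.

\smallskip
\emph{Case 2: $\nu\to\infty$.} By \eqref{eq:bad} and \eqref{eq:nu}, $q_n(z_n)\ge1+\eps$ for large $n$. Fix $0<\theta<1$ with $(1+\eps)(1-\theta)^4\ge(1+\theta)^2$, and take $k=\lfloor\theta\nu\rfloor$. By \eqref{eq:cond} and Lemma \ref{lem:exp},
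\[
d_j(HG)^2\ge(1-\theta)^2n\|H\|_2^2\qquad\text{for all }j\le k,
\]
except with probability at most $k\,e^{-\theta^2(1-\theta)\nu/2}\to0$. With probability tending to one, also $d_j(G)^2\le(1+\theta)n$ for all $j$. Since $k=o(n)$, the same estimates apply to $\Sigma$ in place of $H$. Hence, with probability tending to one,
\[
\varrho_j^2\ge q_n(z_n)\frac{(1-\theta)^4}{(1+\theta)^2}\ge1\qquad\text{for all }j\le k .
\]
Since $\chi/\nu\to\theta$ in probability, the right side of \eqref{eq:Pi} is again bounded below.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:outer}]
Assume (b). Then $A_n$ has no eigenvalue in a given compact subset of $D$ for large $n$. Theorem \ref{thm:quant}(1) applies to $K=\partial\Gamma$, with fixed $\eps,\delta$ and with $\kappa=\kappa_n\to\infty$. This gives (c). Taking $\Gamma=K$ in (c) gives (a).

Now assume (a). Replace $\Sigma_n$ by $\Sigma_n+\eta_nI$, where $\eta_n>0$ tends to zero so fast that the eigenvalues of $M_n$ move by at most $1/n$, uniformly in $U_n,V_n$. This preserves (A) and (a), and it only increases $q_n$. So we may assume that $\Sigma_n$ is invertible.

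We first prove (b) with $\le1$ in place of $<1$. If this weaker statement fails, then along a subsequence there are points $z_n\to z_*\in D$ satisfying \eqref{eq:bad}. After moving them slightly, we may assume that they are not eigenvalues of $A_n$. Let $\Delta$ be an open disk centered at $z_*$ with $\overline\Delta\subset D$. In the concentric disk of half the radius, choose $w\neq z_*$ that is not an eigenvalue of any $A_n$. With $v_n$ as in Lemma \ref{lem:large}, put
\[
u_n=\frac{(A_n-w)v_n}{|(A_n-w)v_n|}.
\]
Since $|(A_n-z_n)^*v_n|\to0$, we have $v_n^*(A_n-w)v_n\to z_*-w\ne0$. Hence $|\langle u_n,v_n\rangle|$ is bounded below, and $|(A_n-w)^{-1}u_n|=|(A_n-w)v_n|^{-1}$ is bounded above. Lemmas \ref{lem:harnack}, \ref{lem:small} and \ref{lem:large} show that $\Prob(N_{M_n}(\Delta)>0)$ is bounded below along the subsequence. This contradicts (a).

It remains to make the inequality strict. Let $K\subset D$ be compact, and choose $\delta>0$ with $\overline{K_\delta}\subset D$. For large $n$ the resolvent of $A_n$ is holomorphic near $\overline{K_\delta}$. For $z\in K$ and $B=A_n-z$, its Taylor series gives
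\[
\int_\T q_n(z+\delta\zeta)\,dm(\zeta)=\|\Sigma_n\|_2^2\sum_{k\ge0}\delta^{2k}\|B^{-k-1}\|_2^2\ge q_n(z)\Big(1+\frac{\delta^2}{\|B\|^2}\Big).
\]
The left side is at most $1+o(1)$ uniformly on $K$, and $\|B\|$ is bounded. So (b) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}(2)]
Let $K\subset D$ be compact. There is $\eta>0$ such that, for $z\in K$ and large $n$, all but $r_n$ singular values of $A_n-z$ are at least $\eta$. By \eqref{eq:rank}, the remaining ones contribute $o(1)$ to $q_n(z)$. If $z_n\to z$ in $K$ along a subsequence, it follows that $\limsup q_n(z_n)\le m_2(T)m_{-2}(a-z)<1$ along it. This gives the first condition in \eqref{eq:criterion}. The second follows from \eqref{eq:rank}, and is equivalent to it when $r_n$ is bounded.
\end{proof}

\section{The inner domain; proof of Theorem \ref{thm:inner}}\label{sec:inner}

Put $\mu=m_{-2}(T)\in(0,\infty)$ and $v=m_2(a-\tau(a))$. Then $v<1/\mu$ and
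\[
\Tin=\{z:\ v+|z-\tau(a)|^2<1/\mu\}.
\]
With $c_n=\tr A_n$ and $v_n=\|A_n-c_n\|_2^2$, we have $\|A_n-z\|_2^2=v_n+|z-c_n|^2$. Moreover $c_n\to\tau(a)$ and $v_n\to v$. When $\Sigma_n$ is invertible, we denote the eigenvalues of $\Sigma_n^{-2}$ by $y_1\ge\dots\ge y_n$, and we take $\ell=\ell_n$ from Lemma \ref{lem:split}.

\subsection{Sufficiency}
If \eqref{eq:innercrit} holds, then $\sum_{i\le\ell}y_i=o(n)$, so $\|\Sigma_n^{-1}\|^2=o(n)$. Also, $\|A_n-z\|_2^2\|\Sigma_n^{-1}\|_2^2\to\mu\,m_2(a-z)$ locally uniformly. Hence Theorem \ref{thm:quant}(2) applies to each compact $\Gamma\subset\Tin$, with fixed $\eps,\delta$ and with $\kappa_n\to\infty$.

\subsection{Moments of the characteristic polynomial}
Let $\Sigma$ be invertible, and put
\[
F(z)=\det\big(I+(A-z)V^*\Sigma^{-1}U^*\big),\qquad
\gamma_k=\frac{e_k(y)}{\binom nk},\qquad \Psi(x)=\sum_{k=0}^n\gamma_kx^k .
\]
By \eqref{eq:innerfactor}, the zeros of $F$ are the eigenvalues of $M$.

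\begin{lemma}\label{lem:moments}
Let $B=A-z$ and $x=\|B\|_2^2$. Then $\E|F(z)|^2\le\Psi(x)$. If $k\ge0$ and $k\|B\|^2<nx$, then
\[
\E\log|F(z)|^2\ge\log\gamma_k+k\log\Big(x-\frac{k\|B\|^2}n\Big)-\frac12\log(k+1)-1 .
\]
\end{lemma}

\begin{proof}
Expand $\det(I+X)=\sum_k\Tr\wedge^kX$ and apply Schur orthogonality to the exterior powers of $U$ and $V$, as in \cite{FK}. This gives
\[
\E|F(z)|^2=\sum_k\gamma_k\,\frac{e_k(B^*B)}{\binom nk},
\]
which is at most $\Psi(x)$ by Maclaurin's inequality.

For the second claim we may assume that $k\ge1$, since $J\geq0$, and that $B$ is invertible, by continuity. By \eqref{eq:J} and Lemma \ref{lem:kostlan},
\[
\E\log|F(z)|^2\ge\sum_{j\le k}\E\log d_j(BU)^2+\E\log\prod_{j\le k}d_j(\Sigma^{-1}V)^2 .
\]
By \eqref{eq:cond}, Lemma \ref{lem:exp} and $\E\log d_j(G)^2\le\log n$, each term of the sum is at least $\log(x-k\|B\|^2/n)$.

Write $[k]=\{1,\dots,k\}$. The product equals $\sum_{|I|=k}|\det V_{I,[k]}|^2\prod_{i\in I}y_i$, and all the minors have the same law. By concavity, its mean logarithm is at least $\log e_k(y)+\E\log|\det V_{[k],[k]}|^2$. In the Gaussian realization of $V$,
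\[
|\det V_{[k],[k]}|^2=|\det G_{[k],[k]}|^2\Big/\prod_{j\le k}d_j(G)^2 .
\]
The numerator is a product of Gamma variables of shapes $1,\dots,k$. The mean logarithm of a Gamma variable of shape $j$ lies between $\log j-\frac1{2j}-\frac1{12j^2}$ and $\log j$. Therefore
\[
\E\log|\det V_{[k],[k]}|^2\ge-\log\binom nk-\frac12\log k-1 ,
\]
which completes the proof.
\end{proof}

\subsection{Necessity}
Suppose that $\Prob(N_{M_n}(\Gamma)=0)\to1$ for all compact $\Gamma\subset\Tin$, but that \eqref{eq:innercrit} fails. Weak convergence gives $\liminf\|\Sigma_n^{-1}\|_2^2\ge\mu$. So, along a subsequence, $\|\Sigma_n^{-1}\|_2^2>\mu+2\eps$ for some $\eps>0$. As in the proof of Theorem \ref{thm:outer}, a very small perturbation makes $\Sigma_n$ invertible and preserves these properties. Then, for large $n$,
\begin{equation}\label{eq:excess}
\frac1n\sum_{i\le\ell}y_i\ge\eps .
\end{equation}
Fix $x_0\in(v,1/\mu)$, and let $x_1\in(x_0,1/\mu)$ be arbitrary. Put
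\[
g(x)=\log\frac{\Psi(x)}{\Psi(x_0)},\qquad \bar k(x)=xg'(x).
\]
Thus $\bar k(x)$ is the mean of the probability weights $\gamma_kx^k/\Psi(x)$, and it increases with $x$. All these objects depend on $n$. Constants denoted by $c,C$ do not.

\smallskip
\emph{Step 1: $\bar k(x_1)=o(n)$.} We have $(k+1)e_{k+1}(y)=\sum_iy_i\,e_k((y_j)_{j\ne i})$. The $i$th term is at most $e_{k+1}(y)$, and also at most $y_ie_k(y)$. Use the first bound for $i\le\ell$ and the second for $i>\ell$. For $\ell\le k<n$ this gives
\[
\frac{\gamma_{k+1}}{\gamma_k}\le\frac{k+1}{k+1-\ell}\cdot\frac1{n-k}\sum_{i>\ell}y_i .
\]
If $k_n=o(n)$ and $k_n/(\ell+1)\to\infty$, the right side tends to $\mu$ at $k=k_n$. By Newton's inequalities the ratios $\gamma_{k+1}/\gamma_k$ are non-increasing in $k$. So the weights $\gamma_kx_1^k$ decay geometrically beyond $k_n$, and $\bar k(x_1)\le k_n+O(1)$.

\smallskip
\emph{Step 2: a consequence of the absence of eigenvalues.} Let $\mathcal G$ be the event that $F$ has no zero in the disk $|z-c_n|^2\le x_1-v_n$. For large $n$ this disk lies in a fixed compact subset of $\Tin$, so $p_n=\Prob(\mathcal G^c)\to0$.

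For $x\in[x_0,x_1]$, let $\mathcal I$ be the average of $\log|F|^2$ over the circle $|z-c_n|^2=x-v_n$. On $\mathcal G$ we have $\mathcal I=\log|F(c_n)|^2$. By Lemma \ref{lem:moments}, $\E|F(c_n)|^2\le\Psi(x_0)$ and $\E e^{\mathcal I}\le\Psi(x)$. Jensen's inequality, applied separately on $\mathcal G$ and on $\mathcal G^c$, gives
\[
\E\mathcal I\le(1-p_n)\log\frac{\Psi(x_0)}{1-p_n}+p_n\log\frac{\Psi(x)}{p_n}\le\log\Psi(x_0)+p_ng(x)+\log2 .
\]
We compare this with the lower bound of Lemma \ref{lem:moments}. For $x\in[x_0,x_1]$ and $0\le k\le cn$, we obtain
\begin{equation}\label{eq:key}
\log\frac{\gamma_kx^k}{\Psi(x_0)}\le p_ng(x)+\frac12\log(k+1)+2+\frac{Ck^2}n .
\end{equation}

\smallskip
\emph{Step 3: for each $x\in[x_0,1/\mu)$, $g(x)$ is bounded in $n$.} By Markov's inequality, there is $k\le2\bar k(x)$ with
\begin{equation}\label{eq:mode}
\gamma_kx^k\ge\frac{\Psi(x)}{4\bar k(x)+2}.
\end{equation}
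By Step 1 we may insert this $k$ in \eqref{eq:key}. For large $n$ we find
\[
g\le C\big(1+\log(1+g')+(g')^2/n\big)\qquad\text{on }[x_0,x_1].
\]
Let $\Lambda$ be a large constant. At each point where $g\ge\Lambda$, we must have $g'\ge e^{cg}$ or $g'\ge c\sqrt{ng}$. As $g$ is increasing, these points form an interval ending at $x_1$, possibly empty. Its length is at most
\[
\int_\Lambda^\infty e^{-cs}\,ds+\int_0^{g(x_1)}\frac{ds}{c\sqrt{ns}}=\frac{e^{-c\Lambda}}c+o(1),
\]
because $g(x_1)\le\bar k(x_1)\log(x_1/x_0)=o(n)$. Given $x<x_1$, a large $\Lambda$ makes this length less than $x_1-x$, and then $g(x)<\Lambda$ for large $n$. Since $x_1$ was arbitrary, the claim follows.

\smallskip
\emph{Step 4: the contradiction.} Fix $k$ in \eqref{eq:key}. Let $n\to\infty$, using Step 3, and then let $x\uparrow1/\mu$. We get
\begin{equation}\label{eq:upper}
\limsup_n\frac{\gamma_k}{\Psi(x_0)}\le e^2\sqrt{k+1}\,\mu^k\qquad\text{for every }k .
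\end{equation}
On the other hand, $\bar k(x_0)\log(x/x_0)\le g(x)$ for $x>x_0$, so $\bar k(x_0)$ is bounded. By \eqref{eq:mode}, along a further subsequence there is a fixed $k_0$ with $\gamma_{k_0}\ge c\,\Psi(x_0)$.

Put $\phi_j=n^{-j}e_j(y_1,\dots,y_\ell)$. By Lemma \ref{lem:split}, $n^{-l}e_l(y_{\ell+1},\dots,y_n)\to\mu^l/l!$ for each fixed $l$. Hence, for fixed $k$,
\begin{equation}\label{eq:expand}
\gamma_k=(1+o(1))\sum_{j=0}^k\frac{k!}{(k-j)!}\,\phi_j\,\mu^{k-j}.
\end{equation}
Taking $k=k_0$, we find a fixed $j$ and $c'>0$ such that $\phi_j\ge c'\Psi(x_0)$ along a subsequence. We may take $j\ge1$, because $\phi_1\ge\eps=\eps\phi_0$ by \eqref{eq:excess}. Then \eqref{eq:expand} gives
\[
\liminf_n\frac{\gamma_k}{\Psi(x_0)}\ge c'k\,\mu^{k-j}\qquad\text{for every }k\ge j .
\]
For large $k$ this contradicts \eqref{eq:upper}. The proof of Theorem \ref{thm:inner} is complete. \qed

\end{document}
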